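\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\He}{\mathscr{H}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\dom}{\unrhd}
\newcommand{\notdom}{\ntrianglerighteq}
\newcommand{\lessdom}{\unlhd}
\newcommand{\notlessdom}{\ntrianglelefteq}
\newcommand{\tilM}{\widetilde{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Annihilators of permutation modules]
{Annihilators of permutation modules:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doty and Nyman proved that the annihilator of a permutation module
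$M^\lambda$ for the Iwahori--Hecke algebra of $\Sym_n$ is a Murphy
cell ideal, both in the integral and in the semisimple case. We prove
the two cases by one short argument, based on an induction on the
length of a word. It uses no quantum groups, Specht modules or Young's
rule, and it works over every commutative ring in which the
$q$-factorial $[\lambda_2]!$ is not a zero divisor.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $q$ be a unit in a commutative ring $R$, let $\He$ be the
Iwahori--Hecke algebra of $\Sym_n$ over $R$ with parameter $q$, and
let $M^\lambda$ be the permutation module attached to a partition
$\lambda$ of $n$. Doty and Nyman \cite[Theorems 7.3 and 5.2]{DN}
showed that
\begin{equation}\label{eq:main}
  \ann_\He M^\lambda = \He[\notlessdom \lambda']^\sharp ,
\end{equation}
where the right side is the cell ideal defined in \S\ref{sec:Murphy},
under either of these hypotheses:
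\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item $R=\Z[v,v^{-1}]$ and $q=v^2$, for an indeterminate $v$;
\item $R$ is a field and $\He$ is semisimple.
\end{enumerate}
Our aim is an elementary proof of \eqref{eq:main}. Theorem
\ref{thm:main} establishes it whenever $[\lambda_2]!$ is not a zero
divisor in $R$, and Corollary \ref{cor:DN} checks that this covers (i)
and (ii).

In \cite{DN}, case (ii) comes from the $q$-analogue of Young's rule.
Case (i) comes from Schur--Weyl duality, quantum root vectors and
Murphy's triangularity lemmas, by an argument that refines one of
H\"arterich \cite{Har}. The shortest treatment we know is Donkin's
\cite[\S8]{Don1} (see also \cite[\S3]{Don2}), which finds the
annihilator over the field of fractions and then descends. The descent
is brief, but the work lies in what precedes it: generic
semisimplicity, the classification of the simple modules, their
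identification with cell modules, and Young's rule together with the
positivity of the Kostka numbers.

None of these results is used below. About $\He$ we quote only its
standard basis and trace form, and the fact that Murphy's elements
form a basis. These hold over every ring, including rings for which
\eqref{eq:main} is false. Regarding $M^\lambda$ as a span of words, we
get one inclusion in \eqref{eq:main} from the pigeonhole principle
(Lemma \ref{lem:vanish}). Next we embed $M^\nu$ in $M^\lambda$ for all
$\nu\dom\lambda$ by changing one letter at a time; injectivity is
proved by deleting the first letter of each word (Lemma
\ref{lem:inj}). A comparison of ranks then gives equality.

Several of the ideas have precedents. The use of embeddings
$M^\nu\to M^\lambda$ for this problem is from \cite{DN}; for symmetric
groups in characteristic zero their existence is the theorem of
Snapper, Liebler--Vitale and Lam (see \cite{HV}). Our letter-changing
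map is, up to normalization, a Chevalley generator acting on Jimbo's
tensor space \cite{Jimbo}. The induction in Lemma \ref{lem:inj} is a
$q$-analogue of a block matrix induction known for the Boolean lattice
\cite{HW,PT}. Lemma \ref{lem:vanish} is classical (compare \cite[Lemma
4.6]{James} and \cite[Lemma 3]{Har}), and Donkin makes a similar use
of the trace form at $q=1$ in \cite[Corollary 2.10]{Don2}, for the
module $\bigoplus_{\nu\dom\lambda}M^\nu$.

\section{The Hecke algebra and Murphy's basis}\label{sec:Murphy}
\noindent
Our notation follows \cite{DN}. Permutations act on the right, $s_i$
is the transposition $(i,i+1)$, and $\ell$ is the length function. A
composition $\alpha\vDash n$ is a sequence of nonnegative integers
with sum $n$, and it is a partition, $\alpha\vdash n$, if it is weakly
decreasing. We write $\alpha\dom\beta$ if
$\alpha_1+\dots+\alpha_k\ge\beta_1+\dots+\beta_k$ for all $k$. On
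partitions, transposition $\lambda\mapsto\lambda'$ reverses this
order.

Let $t^\alpha$ be the tableau of shape $\alpha$ filled with
$1,\dots,n$ along successive rows, and let $\Sym_\alpha$ be its row
stabilizer. For $\mu\vdash n$ let $\Tab(\mu)$ be the set of standard
$\mu$-tableaux, and for $t\in\Tab(\mu)$ define $d(t)\in\Sym_n$ by
$t=t^\mu d(t)$.

The $R$-algebra $\He$ has generators $T_1,\dots,T_{n-1}$, subject to
the braid relations and to $(T_i+1)(T_i-q)=0$. It has a basis
$\{T_w:w\in\Sym_n\}$ with $T_{s_i}=T_i$, and $T_uT_w=T_{uw}$ whenever
$\ell(uw)=\ell(u)+\ell(w)$. The rule
\[
  T_i^\sharp=-qT_i^{-1}=q-1-T_i
\]
respects the relations and defines an algebra involution $\sharp$. Let
$\tau(h)$ be the coefficient of the identity when $h\in\He$ is written
in the basis $\{T_w\}$. Then $\tau(T_uT_w)$ equals $q^{\ell(u)}$ if
$uw=1$ and is zero otherwise \cite[Proposition 1.16]{Mathas}. As $q$
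is a unit, every $R$-basis of $\He$ therefore has a dual basis for the
\emph{trace form} $(g,h)\mapsto\tau(gh)$.

For $\alpha\vDash n$, and for $s,t\in\Tab(\mu)$ with $\mu\vdash n$,
put
\[
  x_\alpha=\sum_{w\in\Sym_\alpha}T_w,\qquad
  x_{st}=T_{d(s)^{-1}}\,x_\mu\,T_{d(t)} .
\]

\begin{thm}[Murphy {\cite[Theorem 4.17]{Murphy}}]\label{thm:Murphy}
The elements $x_{st}$, for $s,t\in\Tab(\mu)$ and $\mu\vdash n$, form
an $R$-basis of $\He$.
\end{thm}

Murphy works over an integral domain; the general case follows by
specializing from $\Z[q,q^{-1}]$. The elements $x_{st}^\sharp$ then
form a basis as well. For $\lambda\vdash n$ we let
$\He[\notlessdom\lambda']$ be the $R$-span of the $x_{st}$ whose shape
$\mu$ satisfies $\mu\notlessdom\lambda'$, so that
$\He[\notlessdom\lambda']^\sharp$ is the span of the corresponding
$x_{st}^\sharp$. These spans are cell ideals, but the proof does not
need to know even that they are ideals.

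Finally, put $[m]=1+q+\dots+q^{m-1}$ and $[m]!=[1][2]\cdots[m]$, with
$[0]!=1$. Call an element of $R$ \emph{regular} if it is not a zero
divisor. Every factor of a regular element is regular.

\section{Permutation modules and words}\label{sec:perm}\noindent
For $\alpha\vDash n$, the permutation module $M^\alpha$ is the right
ideal $x_\alpha\He$. A \emph{word of content $\alpha$} is a sequence
$z=z_1\cdots z_n$ of positive integers, called letters, in which each
letter $c$ occurs $\alpha_c$ times. Let $zs_i$ be the word obtained by
interchanging $z_i$ and $z_{i+1}$. For $w\in\Sym_n$, let $z(w)$ be the
word whose $p$th letter is the index of the row of $t^\alpha w$
containing $p$. We identify a word $z$ of content $\alpha$ with the
element $\sum_{z(w)=z}T_w$ of $\He$.

The next lemma restates \cite[Lemma 3.2]{DJ}; we include its proof.

\begin{lem}\label{lem:words}
The words of content $\alpha$ form an $R$-basis of $M^\alpha$, and
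\begin{equation}\label{eq:action}
  zT_i=\begin{cases}
   qz & \text{if } z_i=z_{i+1},\\
   zs_i & \text{if } z_i<z_{i+1},\\
   q\,zs_i+(q-1)z & \text{if } z_i>z_{i+1}.
  \end{cases}
\end{equation}
\end{lem}

\begin{proof}
The sets $\{w:z(w)=z\}$ are nonempty and disjoint, so the words are
linearly independent. Note that $z(ws_i)=z(w)s_i$. If $z_i=z_{i+1}$,
the set belonging to $z$ is a union of pairs $\{w,ws_i\}$, so
$z\in\He(1+T_i)$ and $zT_i=qz$. If $z_i<z_{i+1}$, each $w$ in the set
has $iw^{-1}<(i+1)w^{-1}$, so $T_wT_i=T_{ws_i}$ and $zT_i=zs_i$. The
third case follows from the second and $T_i^2=(q-1)T_i+q$. Thus the
words span a right ideal. By the second case it is generated by the
weakly increasing word, which is $x_\alpha$.
\end{proof}

\begin{lem}\label{lem:vanish}
If $\lambda,\mu\vdash n$ and $M^\lambda x_\mu^\sharp\ne0$, then
$\mu\lessdom\lambda'$.
\end{lem}

\begin{proof}
Put $y=x_\mu^\sharp$, and cut each word into consecutive blocks of
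lengths $\mu_1,\mu_2,\dots$. If the positions $i$ and $i+1$ lie in one
block, then $x_\mu\in(1+T_i)\He$. Hence $y\in(q-T_i)\He$, and in
particular $T_iy=-y$. By \eqref{eq:action}, $zy=0$ if $z_i=z_{i+1}$,
and $(zs_i)y=-zy$ otherwise. So rearranging a block of $z$ changes
$zy$ only by a sign, and $zy=0$ if some block repeats a letter.

By hypothesis, then, some word of content $\lambda$ has no repetition
in any block. Counting its letters that are at most $k$, we get
\[
  \lambda_1+\dots+\lambda_k\le\sum_j\min(k,\mu_j)
  =\mu'_1+\dots+\mu'_k
\]
for every $k$. Thus $\lambda\lessdom\mu'$, that is,
$\mu\lessdom\lambda'$.
\end{proof}

\section{Embeddings of permutation modules}\label{sec:embed}\noindent
Consider the free $R$-module on all words, of all lengths $n\ge0$,
with concatenation as product. It is the direct sum of all the
$M^\alpha$. Write $\varepsilon_c$ for the content of the one-letter
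word $c$.

Fix two consecutive letters $a$ and $b=a+1$, and let $|u|$ denote the
number of $b$'s in a word $u$. Define an $R$-linear map $F$ by
\[
  F(z)=\sum_{z=u\,a\,u'}q^{|u|}\,u\,b\,u' ,
\]
with one term for each occurrence of $a$ in the word $z$. If
$\alpha_a>0$, then $F$ maps $M^\alpha$ into
$M^{\alpha-\varepsilon_a+\varepsilon_b}$. For words $u$ and $z$ the
definition gives
\begin{equation}\label{eq:Leibniz}
  F(uz)=F(u)\,z+q^{|u|}\,u\,F(z).
\end{equation}

\begin{lem}\label{lem:hom}
On words of length $n$, the map $F$ commutes with the action of $\He$.
\end{lem}

\begin{proof}
Write a word as $uzu'$, where $z$ occupies the positions $i$ and
$i+1$. By \eqref{eq:Leibniz},
\[
  F(uzu')=F(u)\,z\,u'+q^{|u|}\,u\,F(z)\,u'+q^{|u|+|z|}\,u\,z\,F(u').
\]
In each term $T_i$ acts only on the middle factor, and it preserves
the number of $b$'s there. So it suffices to check that $F(zT)=F(z)T$
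for two-letter words $z$, where $T=T_1$. If this holds for $z$, it
holds for $zT$, because $T^2=(q-1)T+q$. We may therefore assume that
$z_1\le z_2$.

If $a$ does not occur in $z$, both sides vanish. If $z$ consists of
$a$ and a letter $c\ne a,b$, then $F$ just renames $a$ as $b$, and the
equality holds because $c$ compares with $b$ as it does with $a$. The
two remaining cases are
\[
  F((aa)T)=q(ab+ba)=F(aa)T,\qquad F((ab)T)=q\,bb=F(ab)T. \qedhere
\]
\end{proof}

The following lemma is the key step. We need only the case $m=1$, but
the induction requires all $m$.

\begin{lem}\label{lem:inj}
Let $\alpha\vDash n$ and $m\ge0$. If $\alpha_b+m\le\alpha_a$ and
$[\alpha_b+m]!$ is regular, then $F^m$ is injective on $M^\alpha$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $\alpha$ and $m$ at once. The case
$m=0$ is trivial, so let $m\ge1$; then $n\ge\alpha_a\ge1$. For any
linear combination $g$ of words and any letter $c\ne a,b$, repeated
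use of \eqref{eq:Leibniz} and of $1+q[k]=[k+1]$ gives
\begin{gather*}
  F^m(ag)=a\,F^m(g)+[m]\,b\,F^{m-1}(g),\\
  F^m(bg)=q^m\,b\,F^m(g),\qquad F^m(cg)=c\,F^m(g).
\end{gather*}
Suppose that $f\in M^\alpha$ and $F^m(f)=0$. Sorting words by their
first letter, write $f=\sum_c c\,f_c$, where $f_c\in
M^{\alpha-\varepsilon_c}$ if $\alpha_c>0$ and $f_c=0$ otherwise.
Sorting $F^m(f)$ in the same way, we find
\[
  F^m(f_c)=0\quad(c\ne b),\qquad
  [m]\,F^{m-1}(f_a)+q^mF^m(f_b)=0 .
\]
Apply $F$ to the last equation. Since $F^m(f_a)=0$, this gives
$F^{m+1}(f_b)=0$, so $f_b=0$ by the inductive hypothesis for
$(\alpha-\varepsilon_b,\,m+1)$. As $[m]$ is regular, the same equation
now gives $F^{m-1}(f_a)=0$, so $f_a=0$ by the inductive hypothesis for
$(\alpha-\varepsilon_a,\,m-1)$. Every other $f_c$ vanishes by the
inductive hypothesis for $(\alpha-\varepsilon_c,\,m)$.
\end{proof}

By passing through compositions that need not be partitions, we can
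descend the dominance order using consecutive letters only.

\begin{lem}\label{lem:embed}
Let $\lambda\vdash n$ with $[\lambda_2]!$ regular. If $\alpha\vDash n$
and $\alpha\dom\lambda$, then the $\He$-module $M^\alpha$ embeds in
$M^\lambda$.
\end{lem}

\begin{proof}
Suppose that $\alpha\ne\lambda$, and let $b$ be the least index with
$\alpha_b<\lambda_b$. Then $b\ge2$, since $\alpha_1\ge\lambda_1$. With
$a=b-1$ we have
\[
  \alpha_b+1\le\lambda_b\le\lambda_a\le\alpha_a
  \qquad\text{and}\qquad \alpha_b+1\le\lambda_2 .
\]
By Lemmas \ref{lem:hom} and \ref{lem:inj}, $F$ embeds $M^\alpha$ in
$M^\beta$, where $\beta=\alpha-\varepsilon_a+\varepsilon_b$. Passing
from $\alpha$ to $\beta$ lowers the $a$th partial sum by one and fixes
the others. Since
\[
  \alpha_1+\dots+\alpha_a\ge\lambda_1+\dots+\lambda_b-\alpha_b
  >\lambda_1+\dots+\lambda_a ,
\]
we still have $\beta\dom\lambda$. The result follows by induction on
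the nonnegative integer $\sum_k\sum_{i\le k}(\alpha_i-\lambda_i)$.
\end{proof}

\section{The annihilator}\label{sec:main}\noindent
We now combine Lemmas \ref{lem:vanish} and \ref{lem:embed}.

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring, $q\in R$ a unit, and $\lambda\vdash n$.
If $[\lambda_2]!$ is regular in $R$, then $\ann_\He
M^\lambda=\He[\notlessdom\lambda']^\sharp$.
\end{thm}

\begin{proof}
Put $J=\He[\notlessdom\lambda']^\sharp$ and
\[
  B=\{h\in\He:\tau(x_{st}h)=0\text{ whenever $s,t\in\Tab(\nu)$ and
  $\nu\dom\lambda$}\}.
\]
An element $x_{st}^\sharp$ of shape $\mu$ lies in $\He
x_\mu^\sharp\He$, so $J$ annihilates $M^\lambda$ by Lemma
\ref{lem:vanish}. If $h$ annihilates $M^\lambda$ and $\nu\dom\lambda$,
then $x_\nu\He h=0$ by Lemma \ref{lem:embed}, so $x_{st}h=0$ for all
$s,t\in\Tab(\nu)$. Hence
\[
  J\subseteq\ann_\He M^\lambda\subseteq B .
\]

Take the basis dual to $\{x_{st}\}$ under the trace form. Its members
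of shape $\nu\notdom\lambda$ form a basis of $B$, while the
$x_{st}^\sharp$ of shape $\mu\notlessdom\lambda'$ form a basis of $J$.
Transposition of tableaux matches the two index sets, so the inclusion
$J\to B$ is given by a square matrix. This matrix has a left inverse,
because $J$ is spanned by part of a basis of $\He$ and so there is an
$R$-linear projection $\He\to J$. Its determinant is therefore a unit,
and $J=B$.
\end{proof}

\begin{cor}[Doty--Nyman]\label{cor:DN}
The equality \eqref{eq:main} holds for every $\lambda\vdash n$ if
$R=\Z[v,v^{-1}]$ and $q=v^2$, if $R=\Z$ and $q=1$, or if $R$ is a
field and $\He$ is semisimple.
\end{cor}

\begin{proof}
In each case $R$ is a domain, so it is enough to see that $[n]!\ne0$.
This is clear in the first two cases. In the third, put $x=x_{(n)}$.
By \eqref{eq:action}, $xT_w=q^{\ell(w)}x$, so $Rx$ is a nonzero right
ideal and $x^2=\sum_wq^{\ell(w)}x=[n]!\,x$. A semisimple algebra has
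no nonzero right ideal of square zero, so $[n]!\ne0$.
\end{proof}

\begin{rmk}
Theorem \ref{thm:main} also covers many non-semisimple algebras over
fields. For example, if $q=1$ and $R$ is a field of characteristic
$p$, it applies as soon as $p>\lambda_2$, however large $n$ is. For
hook partitions it applies over every ring; compare \cite{BDM,Don1}.
The hypothesis cannot simply be omitted: the smallest partition with
$\lambda_2>1$ is $(2,2)$, and for it \eqref{eq:main} fails when $q=1$
and $p=2$ \cite[Example 7.4]{DN}.
\end{rmk}

\section{Applications}\noindent
Two consequences drawn in \cite[\S8]{DN} carry over to the present
generality. Let $\tilM^\lambda=x_\lambda^\sharp\He$ be the signed
permutation module.

\begin{cor}
Let $\lambda\vdash n$ with $[\lambda_2]!$ regular. Then
$\ann_\He\tilM^\lambda=\He[\notlessdom\lambda']$, and
$\He/\ann_\He M^\lambda$ is a free $R$-module on the images of the
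$x_{st}^\sharp$ with $s,t\in\Tab(\mu)$ and $\mu\lessdom\lambda'$.
\end{cor}

\begin{proof}
The automorphism $\sharp$ carries the right ideal $M^\lambda$ onto
$\tilM^\lambda$, and hence one annihilator onto the other. Both
statements now follow from Theorems \ref{thm:main} and
\ref{thm:Murphy}.
\end{proof}

\end{document}
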